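\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\cS{{\mathcal S}}

\title{Hyperbolic quadrics have $m$-ovoids with $m$ independent of the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of points in a finite polar space is an \textsl{$m$-ovoid} if it
meets every generator in exactly $m$ points. Bamberg, Kelly, Law and
Penttila~\cite{BKLP} proved that in three of the six classical
families $m$ must tend to infinity with the order of the field. In
this paper we show that there is no such bound for the hyperbolic
quadrics of any even rank. For every even $n$ there is an integer $m$
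such that $Q^+(2n-1,p)$ has an $m$-ovoid for all $p$ in a set of
primes of positive density. For example, if $p\equiv 11 \pmod{12}$,
then $Q^+(11,p)$ has a $12$-ovoid. If points may be repeated, the
result holds for every rank and all large primes.
\end{abstract}

\section{Introduction}

Conway, Kleidman and Wilson~\cite{CKW} used the $E_8$ lattice to
construct ovoids in hyperbolic quadrics of rank four. In this paper we
use lattices to construct $m$-ovoids in hyperbolic quadrics of
arbitrarily large rank, with $m$ depending only on the rank.

Consider a non-degenerate quadratic form of Witt index $n$ on
$\F_q^{2n}$. The \textsl{points} of the hyperbolic quadric
$Q^+(2n-1,q)$ are the totally singular subspaces of dimension one, its
\textsl{generators} are those of dimension $n$, and $n$ is its
\textsl{rank}. For a positive integer $m$, an \textsl{$m$-ovoid} is a
set of points that has exactly $m$ points in each generator, and an
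\textsl{ovoid} is a $1$-ovoid. A \textsl{weighted $m$-ovoid} is a
function from the points to the non-negative integers whose sum over
each generator is $m$. The same definitions apply in the other
classical polar spaces; for more on these objects
see~\cite{BKLP,ST}.

\begin{theorem}[Conway, Kleidman and Wilson~\cite{CKW}]\label{thm:ckw}
For every prime $p$ the quadric $Q^+(7,p)$ has an ovoid.
\end{theorem}

No ovoid is known when $n\geq5$, and Blokhuis and Moorhouse~\cite{BM}
showed that there is none if $n$ is large compared with the
characteristic. This leaves the problem of how small $m$ can be. For
elliptic quadrics, for symplectic spaces of rank at least three and
for Hermitian spaces in even projective dimension, the lower bounds
in~\cite{BKLP} show that $m$ tends to infinity with $q$. In
$Q^+(2n-1,q)$ an elliptic section of codimension two is an $m$-ovoid
with $m=(q^{n-2}-1)/(q-1)$, and for $n\geq5$ the value of $m$ grows
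with $q$ in every family of examples that we know of. Our main result
is that for even $n$ this growth can be avoided.

\begin{theorem}\label{thm:main}
Let $n\geq 2$. There are positive integers $m$ and $N$, depending only
on $n$, such that:
\begin{itemize}
\item[(a)] if $n$ is even, then $Q^+(2n-1,p)$ has an $m$-ovoid for
every prime $p\equiv-1\pmod N$;
\item[(b)] for $n$ even or odd, $Q^+(2n-1,p)$ has a weighted $m$-ovoid
for every prime $p>N$.
\end{itemize}
\end{theorem}

By Dirichlet's theorem the primes in (a) have positive density. In
small rank we obtain explicit values.

\begin{theorem}\label{thm:small}
Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] If $p\equiv11\pmod{12}$, then $Q^+(11,p)$ has a $12$-ovoid
and $Q^+(15,p)$ has a $240$-ovoid.
\item[(b)] The quadric $Q^+(11,p)$ has a weighted $12$-ovoid and
$Q^+(15,p)$ has a weighted $240$-ovoid.
\item[(c)] If $p\equiv1\pmod 3$, then $Q^+(9,p)$ has a weighted
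$3$-ovoid.
\end{itemize}
\end{theorem}

For odd $p$, Conway, Kleidman and Wilson take the vectors of squared
length $2p$ in a suitable coset of $2E_8$ and reduce them modulo $p$.
The resulting points are pairwise non-orthogonal, and the theta series
of $E_8$ shows that there are enough of them to form an ovoid.
Moorhouse~\cite{Moorhouse} found many more ovoids in the same lattice.

We take from~\cite{CKW} the idea of reducing short lattice vectors
modulo $p$, but we count the vectors in each generator separately.
Each count is a sum of coefficients of a theta series, and it depends
on the generator only through a cusp form. In large rank there are
many cusp forms, so we need a set of lengths on which the coefficients
of all of them cancel. We find such a set using Hecke operators and
the sunflower lemma. A condition on quadratic residues then ensures
that no point is repeated.

Our results do not decide whether ovoids exist for $n\geq5$. They
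apply only to prime fields, and in odd rank they give only weighted
$m$-ovoids.

\section{Lattices and Generators}

In this section we attach a lattice to each generator and use its
theta series to construct weighted $m$-ovoids.

By a \textsl{lattice} we mean a free $\Z$-module $L$ of even rank $2n$
with a positive definite quadratic form $Q:L\to\Z$. Set
\[
B(x,y)=Q(x+y)-Q(x)-Q(y)
\]
and let $\det L$ be the determinant of a Gram matrix of $B$. The
\textsl{level} of $L$ is the least positive integer $h$ such that $hQ$
takes integer values on the dual of $L$ with respect to $B$. Two
lattices are in the same \textsl{genus} if they are isometric over the
$\ell$-adic integers $\Z_\ell$ for every prime $\ell$.

Let $r_L(j)$ be the number of $x\in L$ with $Q(x)=j$. The theta series
\[
\theta_L(z)=\sum_{j\geq0}r_L(j)e^{2\pi ijz}
\]
is a modular form of weight $n$ for $\Gamma_0(h)$, and its character
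is the quadratic character belonging to $(-1)^n\det L$
(see~\cite[Chapter 10]{Iwaniec}). Denote by $\cS(L)$ the space of cusp
forms with this weight, level and character, and write $a_j(f)$ for
the $j$-th Fourier coefficient of $f$.

\begin{theorem}[Siegel~\cite{Siegel}]\label{thm:siegel}
If $L'$ is in the genus of $L$, then $\theta_{L'}-\theta_L\in\cS(L)$.
\end{theorem}

Call a prime $p$ \textsl{good} for $L$ if $p\nmid 2\det L$ and there
is a linear map $\sigma:L\to L$ with $Q(\sigma x)=pQ(x)$ for all $x$.

\begin{lemma}\label{lem:genus}
Let $p$ be good for $L$. Then the form induced by $Q$ on $L/pL$
defines the quadric $Q^+(2n-1,p)$. Further, for any generator $U$, the
module
\[
L_U=\{x\in L: x+pL\in U\}
\]
with the form $Q/p$ is a lattice in the genus of $L$.
\end{lemma}

\begin{proof}
The form on $L/pL$ is non-degenerate, since $p\nmid\det L$. Comparing
Gram determinants gives $\det\sigma=\pm p^n$, so $\sigma L$ has index
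$p^n$ in $L$. The map $p\sigma^{-1}$ is integral over $\Z_\ell$ for
every prime $\ell\neq p$. It is also integral over $\Z_p$, because it
is the adjoint of $\sigma$ and $B$ is unimodular over $\Z_p$. Hence
$pL\subseteq\sigma L$, and $U_0=\sigma L/pL$ is a totally singular
subspace of dimension $n$. This proves the first statement. It also
shows that $\sigma$ is an isometry from $(L,Q)$ to $(L_{U_0},Q/p)$.

Now let $U$ be any generator. As $U$ is totally singular, $Q/p$ takes
integer values on $L_U$. The index of $L_U$ in $L$ is $p^n$, so the
determinant of $(L_U,Q/p)$ is
\[
p^{-2n}(p^n)^2\det L=\det L.
\]
For $\ell\neq p$ we have
$L_U\otimes\Z_\ell=L\otimes\Z_\ell=L_{U_0}\otimes\Z_\ell$. Over $\Z_p$
the lattices $(L_U,Q/p)$ and $(L_{U_0},Q/p)$ are unimodular with the
same rank and determinant; since $p$ is odd, they are isometric.
Therefore they are in the same genus.
\end{proof}

Let $p$ be good for $L$ and let $J\subseteq\{1,\dots,p-1\}$. Define
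\[
X_J=\{x\in L: Q(x)=pj \textrm{ for some } j\in J\}.
\]
This set is finite. None of its elements lies in $pL$, since $Q$ is
divisible by $p^2$ on $pL$. So the image in $L/pL$ of each $x\in X_J$
spans a point $[x]$ of the quadric, and $[x]=[-x]$. For each point $P$
we have a non-negative integer
\begin{equation}\label{eq:weight}
w_J(P)=\tfrac12\,\bigl|\{x\in X_J:[x]=P\}\bigr|.
\end{equation}

\begin{lemma}\label{lem:weighted}
Suppose that
\begin{equation}\label{eq:cancel}
\sum_{j\in J}a_j(f)=0\quad\textrm{for all } f\in\cS(L).
\end{equation}
Then the sum of $w_J$ over the points of any generator is
$\frac12\sum_{j\in J}r_L(j)$.
\end{lemma}

\begin{proof}
Let $U$ be a generator, and give $L_U$ the form $Q/p$. For $x\in X_J$,
the point $[x]$ is in $U$ if and only if $x\in L_U$. By
Lemma~\ref{lem:genus} and Theorem~\ref{thm:siegel}, the form
$f=\theta_{L_U}-\theta_L$ is in $\cS(L)$. Thus
\[
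2\sum_{P\subseteq U}w_J(P)=\sum_{j\in J}r_{L_U}(j)
=\sum_{j\in J}r_L(j)+\sum_{j\in J}a_j(f),
\]
and the last sum is zero.
\end{proof}

\section{Repeated Points}

In this section we give a condition under which $w_J$ is the
characteristic function of a set. Call a set $J$ of positive integers
\textsl{separated} if the ratio of two distinct elements of $J$ is
never the square of a rational number.

\begin{lemma}\label{lem:repeat}
Let $p$ be good for $L$ and let $J\subseteq\{1,\dots,p-1\}$ be
separated. Suppose that $b^2-4jk$ is a quadratic non-residue modulo
$p$ whenever $j,k\in J$ and $b$ is an integer with $b^2<4jk$. Then
$w_J(P)\leq1$ for every point $P$.
\end{lemma}

\begin{proof}
Let $x,y\in X_J$ with $[x]=[y]$; we must show that $y=\pm x$. Write
$Q(x)=pj$ and $Q(y)=pk$, and choose $\lambda\in\Z$ and $z\in L$ with
$y=\lambda x+pz$. Then
\[
B(x,y)=2\lambda Q(x)+pB(x,z)=pb
\]
for some integer $b$. The Gram determinant of $x,y$ equals that of
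$x,pz$, and so
\[
p^2(4jk-b^2)=p^2\bigl(4Q(x)Q(z)-B(x,z)^2\bigr).
\]
Since $p$ divides $Q(x)$, it follows that
\[
b^2-4jk\equiv B(x,z)^2\pmod p.
\]
If $x$ and $y$ are linearly independent over the rationals, their Gram
determinant is positive. Then $b^2<4jk$, and the congruence
contradicts our hypothesis. Therefore $y=tx$ for some rational $t$,
and $k/j=t^2$. As $J$ is separated, $j=k$ and $t=\pm1$.
\end{proof}

The hypothesis of this lemma concerns many integers at once. They are
all negative, and this is what allows us to satisfy it.

\begin{lemma}\label{lem:primes}
Let $M$ be a positive integer and $N=8\cdot(4M^2)!$. If $p$ is a prime
with $p\equiv-1\pmod N$, then $p>4M^2$ and $-D$ is a quadratic
non-residue modulo $p$ for all $D\in\{1,\dots,4M^2\}$.
\end{lemma}

\begin{proof}
We have $p\geq N-1>4M^2$. Since $p\equiv7\pmod 8$, the integer $2$ is
a residue and $-1$ is a non-residue. If $\ell\leq4M^2$ is an odd
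prime, then $p\equiv-1\pmod\ell$, and quadratic reciprocity gives
\[
\left(\frac{\ell}{p}\right)
=(-1)^{(\ell-1)/2}\left(\frac{p}{\ell}\right)
=(-1)^{(\ell-1)/2}\left(\frac{-1}{\ell}\right)=1.
\]
So every $D$ in the given range is a residue, and $-D$ is not.
\end{proof}

\section{Coefficients of Cusp Forms}

Throughout this section $n$ is a positive even integer and $\cS$ is
the space of cusp forms of weight $n$ for $\Gamma_0(4)$ with trivial
character. We will find a separated set on which the coefficients of
every form in $\cS$ sum to zero. We first allow indices to be
repeated, and then remove the repetitions.

We need the following standard facts (see~\cite[Chapter 3]{Shimura}).
\begin{itemize}
\item[(a)] The space $\cS$ has a finite basis $f_1,\dots,f_d$ whose
Fourier coefficients are integers.
\item[(b)] If $f\in\cS$, then $a_j(f)=O(j^{n/2})$.
\item[(c)] For each odd prime $\ell$ the Hecke operator $T_\ell$ maps
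$\cS$ to itself, and $a_j(T_\ell f)=a_{\ell j}(f)$ whenever
$\ell\nmid j$.
\end{itemize}

The first step is a form of the well-known fact that the coefficients
of a real cusp form change sign.

\begin{lemma}\label{lem:multiset}
There are positive integers $j_1,\dots,j_s$, not necessarily distinct,
with $s\geq2$ and
\begin{equation}\label{eq:multiset}
\sum_{i=1}^s a_{j_i}(f)=0\quad\textrm{for all } f\in\cS.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $d\geq1$. Let $v_j=(a_j(f_1),\dots,a_j(f_d))\in\Z^d$,
and suppose that $0$ is not in the convex hull of $\{v_j:j\geq1\}$.
Then there is a non-zero $c\in{\mathbb R}^d$ with $c\cdot v_j\geq0$
for all $j$. The cusp form $f=\sum_k c_kf_k$ is non-zero and has
non-negative coefficients. Hence
\[
f(iy)=\sum_{j\geq1}a_j(f)e^{-2\pi jy}\geq f(i)>0
\quad\textrm{for } 0<y\leq1.
\]
But $f$ vanishes at the cusp $0$, so $f(iy)=O(y^{-n}e^{-\delta/y})$ as
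$y\to0$, for some $\delta>0$. This is a contradiction.

So $0$ is a convex combination of finitely many of the $v_j$. As these
vectors are integral, the coefficients can be chosen to be rational.
Multiplying by a common denominator that is at least two gives the
result.
\end{proof}

A family of distinct sets is a \textsl{sunflower} if all its pairwise
intersections are equal to one set, called the \textsl{kernel}.
Erd\H{o}s and Rado~\cite{ER} proved that any family of more than
$t!\,(s-1)^t$ sets of size $t$ contains a sunflower with $s$ members.

\begin{lemma}\label{lem:set}
There is a non-empty finite separated set $J$ of positive integers
such that $\sum_{j\in J}a_j(f)=0$ for all $f\in\cS$.
\end{lemma}

\begin{proof}
If $d=0$, take $J=\{1\}$. Otherwise let $j_1,\dots,j_s$ be as in
Lemma~\ref{lem:multiset}. For a prime $\ell$ define
\[
u(\ell)=\bigl(a_{\ell j_i}(f_k)\bigr)_{1\leq i\leq s,\;1\leq k\leq d}
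\in\Z^{sd},
\]
and for a finite set $A$ of primes let $u(A)=\sum_{\ell\in A}u(\ell)$.

Put $t=nsd+1$. Let $R$ be large and consider the primes $\ell\leq R$
that do not divide $2j_1\cdots j_s$. There are at least $R^{1/2}$ of
them, so they have at least $cR^{t/2}$ subsets $A$ of size $t$, where
$c>0$ is independent of $R$. By (b), each entry of $u(A)$ is an
integer of size $O(R^{n/2})$, so $u(A)$ takes only $O(R^{nsd/2})$
values. Since $t>nsd$, for large $R$ some value is taken on more than
$t!\,(s-1)^t$ subsets. These include a sunflower with $s$ members.
Deleting its kernel from each member, we obtain pairwise disjoint
non-empty sets of primes $A_1,\dots,A_s$ with
\begin{equation}\label{eq:petals}
u(A_1)=u(A_2)=\dots=u(A_s).
\end{equation}

Define
\[
J=\{\ell j_i: 1\leq i\leq s,\ \ell\in A_i\}.
\]
A prime $\ell\in A_i$ divides $\ell j_i$ exactly once and divides none
of the other products in this list. So the products are distinct and
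$J$ is separated. Finally, for $f\in\cS$, Equation~\eqref{eq:petals}
and (c) give
\[
\sum_{j\in J}a_j(f)
=\sum_{i=1}^s\sum_{\ell\in A_i}a_{\ell j_i}(f)
=\sum_{i=1}^s\sum_{\ell\in A_1}a_{\ell j_i}(f)
=\sum_{\ell\in A_1}\sum_{i=1}^s a_{j_i}(T_\ell f).
\]
Each $T_\ell f$ is in $\cS$, so the last inner sum is zero by
Equation~\eqref{eq:multiset}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We treat even and odd rank in turn.

\medskip\noindent{\bf Case 1.} Assume that $n$ is even. Let
$L=\Z^{2n}$ with
\[
Q(x)=x_1^2+\dots+x_{2n}^2.
\]
This lattice has determinant $2^{2n}$ and level $4$, and $\cS(L)$ is
the space $\cS$ of the previous section. Identify $L$ with the direct
sum of $n/2$ copies of the ring of quaternions with integer
coordinates. By the four squares theorem, each prime $p$ is the norm
of such a quaternion, and multiplying every summand by it multiplies
$Q$ by $p$. Hence every odd prime is good for $L$.

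Take $J$ from Lemma~\ref{lem:set} and set
\[
M=\max J,\qquad N=8\cdot(4M^2)!,\qquad m=\frac12\sum_{j\in J}r_L(j).
\]
These numbers depend only on $n$. Each $r_L(j)$ is even and positive,
so $m$ is a positive integer.

If $p>M$ is an odd prime, then by Lemmas~\ref{lem:genus}
and~\ref{lem:weighted} the function $w_J$ is a weighted $m$-ovoid of
$Q^+(2n-1,p)$. This proves (b). Now let $p\equiv-1\pmod N$. If
$j,k\in J$ and $b^2<4jk$, then $1\leq4jk-b^2\leq4M^2$. By
Lemma~\ref{lem:primes}, we have $p>M$ and $b^2-4jk$ is a non-residue
modulo $p$. Lemma~\ref{lem:repeat} shows that $w_J$ takes only the
values $0$ and $1$. Therefore $\{[x]:x\in X_J\}$ is an $m$-ovoid,
which proves (a).

\medskip\noindent{\bf Case 2.} Assume that $n$ is odd; only (b) needs
to be proved. By Case 1 there is an $m$ such that $Q^+(2n+1,p)$ has a
weighted $m$-ovoid $w$ for all large primes $p$. If also $p>m$, then
each generator has more than $m$ points, so there is a point $P$ with
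$w(P)=0$.

The form induced on $P^\perp/P$ defines $Q^+(2n-1,p)$. Its points are
the totally singular $2$-spaces containing $P$, and its generators are
the generators containing $P$. Give each such $2$-space the sum of the
weights of its points. In a generator containing $P$, every point
other than $P$ lies in exactly one of these $2$-spaces. Since
$w(P)=0$, the new weights sum to $m$ over each generator.\qed

\medskip
The second part of the theorem carries over to the Hermitian polar
spaces in odd projective dimension.

\begin{corollary}\label{cor:hermitian}
For each $n\geq2$ there is an $m$ such that $H(2n-1,p^2)$ has a
weighted $m$-ovoid for all large primes $p$.
\end{corollary}

\begin{proof}
Let $g$ be the Hermitian form on $\F_{p^2}^{2n}$. Then $g(x,x)$ is a
non-degenerate quadratic form over $\F_p$ in $4n$ variables. A
generator of $H(2n-1,p^2)$ is totally singular for this form and has
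dimension $2n$ over $\F_p$. So the quadric is $Q^+(4n-1,p)$, and each
Hermitian generator is one of its generators. Take a weighted
$m$-ovoid of the quadric, and give each Hermitian point the total
weight of the $\F_p$-points that it contains.
\end{proof}

\section{Quadrics of Small Rank}

In this section we prove Theorem~\ref{thm:small}. When $\cS(L)=0$,
Equation~\eqref{eq:cancel} holds for $J=\{1\}$, so we look for
lattices with no cusp forms and with few vectors satisfying $Q(x)=1$.

Scale the root lattices $A_2$, $D_4$ and $E_8$ so that $Q=1$ on the
roots, of which there are $6$, $24$ and $240$ respectively. These
lattices are the Eisenstein integers, the Hurwitz quaternions and
Coxeter's integral octonions, each with its multiplicative norm
(see~\cite{CS}). The last two have elements of every prime norm, and
the first has an element of norm $p$ if $p\equiv1\pmod3$. Left
multiplication by an element of norm $p$ multiplies $Q$ by $p$. Write
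$E_8(c)$ for $E_8$ with its form multiplied by $c$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccc}
$L$ & $n$ & $\det L$ & level & $r_L(1)$\\ \hline
$A_2\oplus E_8(3)$ & $5$ & $3^9$ & $3$ & $6$\\
$D_4\oplus E_8(2)$ & $6$ & $2^{10}$ & $2$ & $24$\\
$E_8\oplus E_8$ & $8$ & $1$ & $1$ & $480$
\end{tabular}
\end{center}
\caption{Three lattices with $\cS(L)=0$.}\label{tab:lattices}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We use the lattices in Table~\ref{tab:lattices}. By the remarks above,
every prime $p\equiv1\pmod3$ is good for the first, and every odd
prime is good for the other two. The least weights of non-zero cusp
forms for $\Gamma_1(3)$, $\Gamma_0(2)$ and $SL_2(\Z)$ are $6$, $8$ and
$12$ respectively, so $\cS(L)=0$ in each case. By
Lemma~\ref{lem:weighted}, the function $w_{\{1\}}$ is a weighted
$m$-ovoid with $m=r_L(1)/2$. This gives (b) and (c).

For $J=\{1\}$ the only integers $b^2-4jk$ in Lemma~\ref{lem:repeat}
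are $-3$ and $-4$. Both are non-residues when $p\equiv11\pmod{12}$,
and (a) follows.
\end{proof}

\section{Further Work}

We have not tried to make $m$ small in Theorem~\ref{thm:main}, and the
sunflower argument gives a very large value. It would be interesting
to know how quickly the least possible $m$ grows with $n$, and whether
$12$ can be lowered in rank six.

The restrictions on $n$ and $p$ in Theorem~\ref{thm:main}(a) both come
from Lemma~\ref{lem:repeat}. We avoid repeated points by making all
small negative integers non-residues. When $n$ is odd, the quadric on
$L/pL$ is hyperbolic only if $-\det L$ is a residue, and so a
different argument is needed. The first open case is whether
$Q^+(9,p)$ has an $m$-ovoid, for some fixed $m$, for infinitely many
primes $p$.

Finally, lattices over a totally real number field could be reduced
modulo an inert prime to give points in quadrics over $\F_{p^e}$. We
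would expect the resulting $m$ to depend on $e$. We do not know if,
for $n\geq5$, it can stay bounded as $q$ runs over the powers of a
single prime.

\end{document}
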